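\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbf{E}_{t,x}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the McKean--Vlasov limit for scaling-critical reaction-diffusion equations with random initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo and Dunlap proved that a two-dimensional reaction-diffusion equation with mollified white noise initial data and a logarithmically attenuated, scaling-critical reaction term is approximated in mean square by a Gaussian McKean--Vlasov equation. We give a short proof of their theorem. The Feynman--Kac formula expresses the Malliavin derivative of the solution through the integral of a random potential along a Brownian path. Along every fixed path this integral has variance $O(1/\log\eps^{-1})$, and one application of Gr\"onwall's inequality finishes the proof. We do not subdivide time or truncate the nonlinearity. The argument gives the rate $(\log\eps^{-1})^{-1/2}$ and allows reaction terms of any polynomial growth.
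\end{abstract}

\tableofcontents

\section{Introduction}

Let $\eta$ be a white noise on $\R^2$, let $G_t(x)=(2\pi t)^{-1}e^{-|x|^2/(2t)}$, and fix $\m\in\R$. We consider the problem
\begin{equation}\label{eq:u}
\begin{cases}
\partial_t u_\eps=\frac12\Delta u_\eps+\m u_\eps-\frac{1}{\log\eps^{-1}}f(t+\eps^2,u_\eps);\\
u_\eps(0,\cdot)=\eta_\eps:=G_{\eps^2}*\eta,
\end{cases}
\end{equation}
with a reaction term of the form
\[
f(t,y)=t^{-3/2}F(t,t^{1/2}y).
\]
This form is dictated by the diffusive scaling that preserves the law of $\eta$. The basic example is $f(t,y)=F(t,y)=\lambda^2y^3$, the Allen--Cahn equation, whose behavior under rough random data is related to mean curvature flow \cite{HLR}.

Gabriel, Rosati, and Zygouras \cite{GRZ} identified the limit of \eqref{eq:u} in the Allen--Cahn case, for small $\lambda$, by summing the Wild expansion. They observed that the limit is described by the McKean--Vlasov equation
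\begin{equation}\label{eq:v}
\begin{cases}
\partial_t v_\eps=\frac12\Delta v_\eps+\m v_\eps-\frac{1}{\log\eps^{-1}}\E[f'(t+\eps^2,v_\eps)]\,v_\eps;\\
v_\eps(0,\cdot)=\eta_\eps.
\end{cases}
\end{equation}
Primes always denote derivatives in the second variable. Castillo and Dunlap \cite{CD} then compared \eqref{eq:u} and \eqref{eq:v} directly, by Malliavin calculus, for a general class of nonlinearities and with no smallness condition. Piernot and Ying \cite{PY} have since adapted their a priori estimates to dimensions $d\ge3$, where the limit is of a different kind.

Our purpose is to give a much shorter proof of the main theorem of \cite{CD}. We work under the following assumption.

\begin{definition}\label{def:adm}
A continuous function $F\colon(0,\infty)\times\R\to\R$ is \emph{admissible} if each $F(t,\cdot)$ is odd and differentiable, and there are $L,\gamma\ge0$ such that, for all $t,y,\tilde y$,
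\begin{equation}\label{eq:adm}
F'(t,y)\ge-L\qquad\text{and}\qquad|F'(t,y)-F'(t,\tilde y)|\le L(1+|y|+|\tilde y|)^\gamma|y-\tilde y|.
\end{equation}
\end{definition}

\begin{remark}\label{rem:class}
The class $S$ of \cite[Definition~1.1]{CD} consists of sums $F_1+F_2$ of continuous functions, odd in $y$, with the following properties among others. The functions $F_1$ and $F_1'$ are Lipschitz in $y$ with constants $L_1$ and $L_2$. The function $F_2$ is increasing in $y$, and $F_2'$ has Lipschitz constant at most $\ell_2(1+y^{\gamma_2})$ on $[0,y]$. Since $F_2'$ is even, such a sum is admissible with $L=L_1+L_2+2\ell_2$ and $\gamma=\gamma_2$. The main theorem of \cite{CD} concerns the subclass $S'$ in which $\gamma_2<2$. This excludes, for instance, $F(t,y)=y^5$.
\end{remark}

By a \emph{solution} we mean a continuous function that is $C^{1,2}$ after the initial time, satisfies the equation pointwise, and is bounded by $ce^{c|x|}$, for some $c$, on each bounded time interval. For \eqref{eq:u} and \eqref{eq:v} we require this almost surely, with $c$ random. For \eqref{eq:v} we also require $\E|f'(t+\eps^2,v_\eps(t,x))|$ to be locally bounded. Every solution in the sense of \cite[Definition~2.1]{CD} qualifies. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$.

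\begin{theorem}\label{thm:main}
Let $F$ be admissible, $T_0\in(0,\infty)$, and $\eps\in(0,e^{-1}]$. Then each of \eqref{eq:u} and \eqref{eq:v} has exactly one solution, and
\begin{equation}\label{eq:main}
\sup_{t\in[0,T_0]}\,\sup_{x\in\R^2}\,(t+\eps^2)^{1/2}\|u_\eps(t,x)-v_\eps(t,x)\|_2\le\frac{C}{(\log\eps^{-1})^{1/2}},
\end{equation}
where $C$ depends only on $L$, $\gamma$, $\m$, and $T_0$.
\end{theorem}

Theorem~1.3 of \cite{CD} states that the left side of \eqref{eq:main} tends to zero when $F\in S'$, so it is contained in Theorem~\ref{thm:main}. For comparison, \cite[Proposition~1.6]{CD} gives the rate $(\log\eps^{-1})^{-1/4}$ when $F$ and $F'$ are globally Lipschitz.

The solution of \eqref{eq:v} is explicit. Let $Z$ be a centered Gaussian variable with variance $1/(4\pi)$. Then
\begin{equation}\label{eq:explicit}
v_\eps(t,x)=\sigma_\eps(t)\,e^{\m t}\,G_{t+\eps^2}*\eta(x),
\end{equation}
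where
\begin{equation}\label{eq:sigma}
\dot\sigma_\eps(t)=-\frac{\E[F'(t+\eps^2,e^{\m t}\sigma_\eps(t)Z)]}{(t+\eps^2)\log\eps^{-1}}\,\sigma_\eps(t),\qquad\sigma_\eps(0)=1.
\end{equation}
For completeness we also prove the companion result \cite[Theorem~1.4]{CD} on the limit of $\sigma_\eps$, with a rate.

\begin{theorem}\label{thm:ode}
Let $F$ be admissible and independent of $t$, and let $\bar\sigma$ solve
\[
\dot{\bar\sigma}(q)=-\E[F'(\bar\sigma(q)Z)]\,\bar\sigma(q),\qquad\bar\sigma(0)=1.
\]
There is a $C=C(F,\m,T_0)$ such that, whenever $\eps\le e^{-1}$ and $0\le\eps^{2-q}-\eps^2\le T_0$,
\[
|\sigma_\eps(\eps^{2-q}-\eps^2)-\bar\sigma(q)|\le\frac{C}{\log\eps^{-1}}.
\]
\end{theorem}

For $F(y)=\lambda^2y^3$ one finds $\bar\sigma(q)=(1+3\lambda^2q/(2\pi))^{-1/2}$. A fixed time $t>0$ corresponds to $q\to2$. The two theorems therefore give $u_\eps(t,x)\to(1+3\lambda^2/\pi)^{-1/2}e^{\m t}G_t*\eta(x)$ in $L^2(\mathbb P)$, which is the limit found in \cite{GRZ}.

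\subsection{Sketch of the proof}

The Malliavin derivatives of $u_\eps$ and $v_\eps$ solve linear heat equations with the same initial data and different potentials. By the Feynman--Kac formula they are averages, against one and the same measure on paths, of $e^{A_u}$ and $e^{A_v}$, where $A_u$ and $A_v$ are the integrals of the two potentials along the path. Both exponents are bounded above, so it is enough to compare them. We fix the path and write
\[
A_u-A_v=(A_u-\E A_u)+(\E A_u-A_v).
\]
The first term is small by the Gaussian Poincar\'e inequality, because the $\log\eps^{-1}$ scales that contribute to $A_u$ are nearly uncorrelated. The second term is bounded by a time integral of $\|u_\eps-v_\eps\|_2$. The Poincar\'e inequality for $u_\eps-v_\eps$ then closes a Gr\"onwall estimate.

The proof in \cite{CD} first treats globally Lipschitz nonlinearities, by induction over about $(\log\eps^{-1})^{1/2}$ time intervals. It then removes a cutoff on the nonlinearity by a second induction, using sub- and supersolutions. Two features of our argument make these steps unnecessary. First, the Feynman--Kac formula handles all time scales at once and needs only an upper bound on the potential. Second, we compare $A_u$ with its own mean. The difference $f'(u_\eps)-f'(v_\eps)$ then has to be estimated only in $L^1(\mathbb P)$, where the Cauchy--Schwarz inequality absorbs any polynomial growth.

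Several ingredients come from earlier work. From \cite{CD} we take the strategy of comparing Malliavin derivatives and returning to the solutions by the Poincar\'e inequality, as well as the a priori bounds \eqref{eq:apriori}. The double integral in Proposition~\ref{prop:var} appears in \cite[Section~5.1]{CD}, in an estimate for the Gaussian field $v_\eps$. Section~\ref{sec:mv} follows \cite{GRZ,CD}. The Feynman--Kac formula for the Malliavin derivative is used in \cite[Lemma~3.3]{PY}, together with Jensen's inequality, to bound a variance from below. Averaging a random potential along a Feynman--Kac path is a standard method in homogenization; see for example \cite{PP,GB}. What we add is the variance bound for the non-Gaussian exponent $A_u$, uniformly in the path, and the observation that it implies the whole theorem. We use no result of these papers without proof.

\subsection{Timescales and conventions}

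Throughout, $F$ is admissible, $\eps\le e^{-1}$, and
\[
\beta=\frac1{\log\eps^{-1}}\le1,\qquad T_1=T_0+1,\qquad\Lambda=2+\log T_1.
\]
The natural measure on time is $\beta\,ds/s$. Its total mass is bounded uniformly in $\eps$:
\begin{equation}\label{eq:mass}
\beta\int_{\eps^2}^{T_1}\frac{ds}{s}\le\Lambda.
\end{equation}

By \eqref{eq:adm}, $F'$ is a locally uniform limit of difference quotients of $F$. Hence it is jointly continuous, and it grows polynomially in $y$, locally uniformly in $t>0$.

Let $\mathcal E$ be the space of continuous functions on $\R^2$ of at most exponential growth. Since $\eta_\eps$ is a smooth stationary Gaussian field, its supremum over a unit square is integrable. Summing over squares gives $\E\sup_xe^{-|x|}|\eta_\eps(x)|<\infty$, so $\eta_\eps\in\mathcal E$ almost surely.

\subsection{Organization of the paper}

Section~\ref{sec:mv} constructs the solution \eqref{eq:explicit} and proves Theorem~\ref{thm:ode}. Section~\ref{sec:mall} derives the formula for the Malliavin derivatives, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The proof of \eqref{eq:main} applies to an arbitrary solution of \eqref{eq:v} and does not depend on Section~\ref{sec:mv}. It yields uniqueness for \eqref{eq:v} as a by-product.

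\section{The McKean--Vlasov equation}\label{sec:mv}

\subsection{Existence}\label{sec:exist}

The right side of \eqref{eq:sigma} is continuous, is locally Lipschitz in $\sigma_\eps$, and vanishes at $\sigma_\eps=0$. So there is a unique local solution, and it is positive. It is global because $\dot\sigma_\eps\le\beta L(t+\eps^2)^{-1}\sigma_\eps$. Now $f'(t,y)=t^{-1}F'(t,t^{1/2}y)$, and $t^{1/2}G_t*\eta(x)$ has the law of $Z$. Thus the field \eqref{eq:explicit} satisfies $\dot\sigma_\eps/\sigma_\eps=-\beta\,\E[f'(t+\eps^2,v_\eps)]$, and so it solves \eqref{eq:v}.

\subsection{Limiting behavior: proof of Theorem~\ref{thm:ode}}

The function $H(\sigma)=\E[F'(\sigma Z)]$ is locally Lipschitz and at least $-L$, so $\bar\sigma$ is well defined and positive for all $q\ge0$. Put $t_q=\eps^{2-q}-\eps^2$ and $\bar\sigma_\eps(q)=\sigma_\eps(t_q)$. Then
\[
\dot{\bar\sigma}_\eps=-H(e^{\m t_q}\bar\sigma_\eps)\,\bar\sigma_\eps\qquad\text{and}\qquad\dot{\bar\sigma}=-H(\bar\sigma)\,\bar\sigma.
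\]
As long as $t_q\le T_0$ we have $q\le\Lambda$, so both functions lie in $(0,e^{L\Lambda}]$ and
\[
|\dot{\bar\sigma}_\eps(q)-\dot{\bar\sigma}(q)|\le C|\bar\sigma_\eps(q)-\bar\sigma(q)|+Ct_q.
\]
Since $\int_0^qt_r\,dr\le\beta\eps^{2-q}\le\beta T_1$, Gr\"onwall's inequality gives $|\bar\sigma_\eps(q)-\bar\sigma(q)|\le C\beta$.\qed

\section{The Malliavin derivative}\label{sec:mall}

From now on we start the clock at time $\eps^2$. That is, we write $u(t,x)=u_\eps(t-\eps^2,x)$ and $v(t,x)=v_\eps(t-\eps^2,x)$ for $t\in[\eps^2,T_1]$, where $v_\eps$ is any solution of \eqref{eq:v}. Constants $C$ depend only on $L,\gamma,\m,T_0$. The derivative of the full reaction term is
\[
a(t,y)=\m-\beta f'(t,y)=\m-\beta t^{-1}F'(t,t^{1/2}y).
\]
By \eqref{eq:adm} and \eqref{eq:mass}, it satisfies
\begin{gather}
a(t,y)\le|\m|+\frac{\beta L}{t},\qquad\text{where}\quad\exp\int_{\eps^2}^{T_1}\Bigl(|\m|+\frac{\beta L}{s}\Bigr)ds\le K:=e^{|\m|T_1+L\Lambda},\label{eq:a1}\\
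|a(t,y)-a(t,\tilde y)|\le\beta Lt^{-1/2}\bigl(1+t^{1/2}|y|+t^{1/2}|\tilde y|\bigr)^\gamma|y-\tilde y|.\label{eq:a2}
\end{gather}

We use two classical tools.

\medskip\noindent\textbf{The Feynman--Kac formula.}
Let $\EB$ denote expectation over a Brownian motion $(B_s)_{s\in[\eps^2,t]}$, independent of $\eta$, that runs backward in time from $B_t=x$. Suppose that $V$ is measurable, locally bounded, and bounded above, and that $w$ is a solution of $\partial_tw=\frac12\Delta w+Vw$. Then
\begin{equation}\label{eq:FK}
w(t,x)=\EB\Bigl[w(\eps^2,B_{\eps^2})\exp\int_{\eps^2}^tV(s,B_s)\,ds\Bigr].
\end{equation}
Indeed, by It\^o's formula, $w(s,B_s)\exp\int_s^tV(r,B_r)\,dr$ is a local martingale as $s$ decreases. It is dominated by an integrable variable because $w$ grows at most exponentially.

\medskip\noindent\textbf{The Gaussian Poincar\'e inequality.}
Let $X=\Phi(\eta_\eps)$, with $\Phi\colon\mathcal E\to\R$ measurable. Suppose that $r\mapsto\Phi(\phi+rG_{\eps^2}*h)$ is $C^1$ for all $\phi\in\mathcal E$ and $h\in L^2(\R^2)$, and that its derivative at $r=0$, $\phi=\eta_\eps$ has the form $\int h(z)D_zX\,dz$. We call $D_zX$ the Malliavin derivative of $X$. If $p\in[2,\infty)$ and $X\in L^p(\mathbb P)$, then
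\begin{equation}\label{eq:P}
\|X-\E X\|_p^2\le c_p\int_{\R^2}\|D_zX\|_p^2\,dz,
\end{equation}
where $c_p$ depends only on $p$. This is the $L^p$ Poincar\'e inequality for Gaussian measures \cite[Chapter~5]{Bog}, followed by Minkowski's inequality.

\medskip
We first differentiate the deterministic solution map.

\begin{lemma}\label{lem:flow}
For each $\phi\in\mathcal E$, the equation $\partial_tu=\frac12\Delta u+\m u-\beta f(t,u)$ has a unique solution $u^\phi$ on $[\eps^2,T_1]$ with $u^\phi(\eps^2,\cdot)=\phi$. For all $\psi\in\mathcal E$,
\begin{equation}\label{eq:stab}
|u^{\phi+\psi}(t,x)-u^\phi(t,x)|\le K\,\EB|\psi(B_{\eps^2})|.
\end{equation}
Moreover, $r\mapsto u^{\phi+r\psi}(t,x)$ is $C^1$, and
\begin{equation}\label{eq:deriv}
\frac{d}{dr}\Big|_{r=0}u^{\phi+r\psi}(t,x)=\EB\Bigl[\psi(B_{\eps^2})\exp\int_{\eps^2}^ta(s,u^\phi(s,B_s))\,ds\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
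Given solutions with data $\phi$ and $\phi+r\psi$, their difference $w_r$ solves the linear heat equation with potential $V_r=\int_0^1a(t,u^\phi+\xi w_r)\,d\xi$. By \eqref{eq:FK},
\begin{equation}\label{eq:diff}
w_r(t,x)=r\,\EB\Bigl[\psi(B_{\eps^2})\exp\int_{\eps^2}^tV_r(s,B_s)\,ds\Bigr].
\end{equation}
The exponential is at most $K$ by \eqref{eq:a1}. This proves \eqref{eq:stab} and uniqueness. It also shows that $V_r\to a(t,u^\phi)$ locally uniformly as $r\to0$. Dividing \eqref{eq:diff} by $r$ and using dominated convergence gives \eqref{eq:deriv}. The same reasoning shows that the derivative is continuous in $r$.

Existence is routine. For bounded $\phi$, Picard iteration gives a local solution. It cannot blow up, by \eqref{eq:stab} and the fact that $u^0=0$. For general $\phi$, use the data $(-n)\vee\phi\wedge n$. By \eqref{eq:stab}, the corresponding solutions converge locally uniformly under a common exponential bound. The limit satisfies the Duhamel formula, and it is classical by interior parabolic regularity.
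\end{proof}

In particular, $u=u^{\eta_\eps}$ is well defined. For a continuous path $\omega\colon[\eps^2,t]\to\R^2$, set
\[
A_u(\omega)=\int_{\eps^2}^ta(s,u(s,\omega_s))\,ds\qquad\text{and}\qquad A_v(\omega)=\int_{\eps^2}^t\E\bigl[a(s,v(s,\omega_s))\bigr]\,ds.
\]
The second quantity is deterministic. By \eqref{eq:a1}, both are at most $\log K$.

\begin{lemma}\label{lem:mall}
For $w\in\{u,v\}$ we have $\E w(t,x)=0$ and
\begin{equation}\label{eq:rep}
D_zw(t,x)=\EB\bigl[G_{\eps^2}(B_{\eps^2}-z)\,e^{A_w(B)}\bigr].
\end{equation}
Consequently, for every $p\in[2,\infty)$,
\begin{equation}\label{eq:apriori}
0\le D_zw(t,x)\le KG_t(x-z)\qquad\text{and}\qquad\|t^{1/2}w(t,x)\|_p\le c_p^{1/2}K.
\end{equation}
\end{lemma}

\begin{proof}
For $u$, the formula \eqref{eq:rep} is \eqref{eq:deriv} with $\psi=G_{\eps^2}*h$. For $v$, the formula \eqref{eq:FK} gives $v(t,x)=\EB[\eta_\eps(B_{\eps^2})e^{A_v(B)}]$. This is linear in $\eta_\eps$, and \eqref{eq:rep} follows.

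In both cases $|w(t,x)|\le K\,\EB|\eta_\eps(B_{\eps^2})|$, so $w(t,x)$ has all moments. It is centered because it is an odd function of $\eta_\eps$. (For $u$, this follows from uniqueness and the oddness of $f$.) The first bound in \eqref{eq:apriori} follows from \eqref{eq:rep} and
\begin{equation}\label{eq:CK}
\EB\,G_{\eps^2}(B_{\eps^2}-z)=G_t(x-z).
\end{equation}
The second then follows from \eqref{eq:P}, since $\int G_t^2=(4\pi t)^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Concentration along a fixed path}

\begin{proposition}\label{prop:var}
For every $t\in[\eps^2,T_1]$ and every deterministic continuous path $\omega\colon[\eps^2,t]\to\R^2$, we have $\Var A_u(\omega)\le C\beta$.
\end{proposition}

\begin{proof}
Suppose first that $a$ is $C^1$ in $y$. By \eqref{eq:a2} and the moment bound in \eqref{eq:apriori}, we have $A_u(\omega)\in L^2(\mathbb P)$ and $\|a'(s,u(s,\omega_s))\|_2\le C\beta s^{-1/2}$. The chain rule and the pointwise bound in \eqref{eq:apriori} give
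\[
\|D_zA_u(\omega)\|_2=\Bigl\|\int_{\eps^2}^ta'(s,u(s,\omega_s))\,D_zu(s,\omega_s)\,ds\Bigr\|_2\le C\beta\int_{\eps^2}^t\frac{G_s(\omega_s-z)}{\sqrt s}\,ds.
\]
We square this and integrate in $z$, using
\[
\int G_s(\omega_s-z)G_r(\omega_r-z)\,dz=G_{s+r}(\omega_s-\omega_r)\le\frac1{s+r}.
\]
By \eqref{eq:P} and \eqref{eq:mass},
\[
\Var A_u(\omega)\le C\beta^2\int_{\eps^2}^t\int_0^\infty\frac{dr\,ds}{\sqrt{sr}\,(s+r)}=C\pi\beta^2\int_{\eps^2}^t\frac{ds}{s}\le C\pi\Lambda\beta.
\]

In general, leave $u$ unchanged and replace $a(s,y)$ in the definition of $A_u$ by its average over $[y-\delta,y+\delta]$. The average is $C^1$ in $y$, and for $\delta\le T_1^{-1/2}$ it satisfies \eqref{eq:a2} with $3^\gamma L$ in place of $L$. So the bound above holds uniformly in $\delta$. By \eqref{eq:a2} and \eqref{eq:apriori}, the modified integral converges to $A_u(\omega)$ in $L^2(\mathbb P)$ as $\delta\to0$.
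\end{proof}

\subsection{Convergence to the McKean--Vlasov equation}

Define
\[
\theta(t)=\sup_{s\in[\eps^2,t]}\,\sup_{x\in\R^2}\,s^{1/2}\|u(s,x)-v(s,x)\|_2,
\]
which is finite by \eqref{eq:apriori}. By \eqref{eq:a2}, the Cauchy--Schwarz inequality, and the moment bound in \eqref{eq:apriori},
\[
\E\bigl|a(s,u(s,x))-a(s,v(s,x))\bigr|\le C\beta s^{-1/2}\|u(s,x)-v(s,x)\|_2\le C\beta\,\frac{\theta(s)}{s}.
\]
Integrating along a path $\omega$ bounds $|\E A_u(\omega)-A_v(\omega)|$. Together with Proposition~\ref{prop:var}, this gives, for every $\omega$,
\begin{equation}\label{eq:R}
\|A_u(\omega)-A_v(\omega)\|_2\le R(t):=C\sqrt\beta+C\beta\int_{\eps^2}^t\theta(s)\,\frac{ds}{s}.
\end{equation}

Since $A_u,A_v\le\log K$, we have $|e^{A_u}-e^{A_v}|\le K|A_u-A_v|$. We subtract the two formulas \eqref{eq:rep} and apply Minkowski's inequality, \eqref{eq:R}, and \eqref{eq:CK}:
\[
\|D_z(u-v)(t,x)\|_2\le K\,\EB\bigl[G_{\eps^2}(B_{\eps^2}-z)\,\|A_u(B)-A_v(B)\|_2\bigr]\le KR(t)\,G_t(x-z).
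\]
As $u-v$ is centered, \eqref{eq:P} yields $t^{1/2}\|u(t,x)-v(t,x)\|_2\le CR(t)$. Since $R$ is nondecreasing, we obtain
\begin{equation}\label{eq:gron}
\theta(t)\le C\sqrt\beta+C\beta\int_{\eps^2}^t\theta(s)\,\frac{ds}{s}.
\end{equation}
Gr\"onwall's inequality and \eqref{eq:mass} give $\theta(T_1)\le Ce^{C\Lambda}\sqrt\beta$, which proves \eqref{eq:main}.

Existence and uniqueness for \eqref{eq:u} were shown in Lemma~\ref{lem:flow}, and existence for \eqref{eq:v} in Section~\ref{sec:exist}. For uniqueness in \eqref{eq:v}, repeat the argument of this subsection with a second solution $\tilde v$ in place of $u$. The exponent $A_{\tilde v}$ is deterministic, so the term $C\sqrt\beta$ is absent from \eqref{eq:R} and \eqref{eq:gron}. Hence $\theta\equiv0$, and $\tilde v=v$ almost surely by continuity. Since $T_0$ is arbitrary, this completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
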